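# Minimax Estimation in Multivariate Response Regression with Hidden Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unobserved variables that are correlated with the features distort a regression analysis. We study the model $Y=\Psi^TX+B^TZ+E$, where $Z$ is hidden and $\Psi$ is row-sparse. The target is the part $\Theta$ of $\Psi$ that is orthogonal to the row space of $B$. When there are more features than observations, the error bound of Bing, Ning and Xu is informative only if the confounding is weak. We show that this restriction is unnecessary. For sub-Gaussian random designs and polynomially smaller than square-root sparsity, we determine the minimax rate for $\Theta$ up to constants, for loadings of every strength and condition number. If the number $K$ of hidden variables is fixed, the rate under arbitrary confounding equals the rate under no confounding. If the canonical correlations of $X$ and $Z$ stay away from one, the same holds for growing $K$. In that case a polynomial-time estimator attains the rate up to a factor $K$ in one term. We also extend the upper bound to heteroscedastic noise.

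## 1. Introduction

Regressions with many responses are often affected by variables that were never measured. Following Bing, Ning and Xu [1], we consider
$$Y=\Psi^TX+B^TZ+E,\qquad Z=A^TX+W. \tag{1.1}$$
Here $Y\in\mathbb R^m$ and $X\in\mathbb R^p$ are observed, $Z\in\mathbb R^K$ is hidden, $\Psi$ has at most $s$ nonzero rows, and $B$ has rank $K<m$. After a linear change of $Z$ we take $\mathrm{Cov}(W)=I_K$. Let $P$ be the projection onto the row space of $B$, and let $\Lambda_1\ge\dots\ge\Lambda_K$ be the nonzero eigenvalues of $B^TB$. The regression coefficient of $Y$ on $X$ is $F=\Psi+AB$, and the target is $\Theta=\Psi P^\perp=FP^\perp$.

The main result of [1] (Theorems 6 and 7, combined in Corollary 8) concerns the HIVE estimator. If $\Lambda_1\asymp\Lambda_K\asymp m$ and $\|\mathbf XF\|^2/n\lesssim m+s$, it bounds the $\ell_1/\ell_2$ error divided by $\sqrt m$, up to logarithms, by
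$$\frac s{\sqrt n}+\sqrt{\frac{s(m+s)}m}\left[\frac K{\sqrt n}+\min\left\{\frac{\sigma_1R}m+\frac{Ks}n,\ \frac{qK}n,\ \sqrt{\frac{(p+\sigma_1s)KR}{nm}}+\frac{Ks}n\right\}\right]. \tag{1.2}$$
Here $R\ge\|AB\|_F^2$, and $q$ and $\sigma_1$ are the rank and the largest eigenvalue of $\mathbf X^T\mathbf X/n$.

The minimum in (1.2) is the cost of estimating the dense matrix $AB$, and it can be prohibitive. Take $X\sim N(0,I_p)$, $p\ge n$, $K=1$, $A=p^{-1/2}(1,\dots,1)^T$ and $\Lambda_1=m$. Then $X$ explains half of the variance of $Z$, and (1.2) does not tend to zero.

### 1.1 Our contributions

Define
$$\delta=\sqrt{\frac{s(m+\log p)}n},\qquad \xi_k(\Lambda)=\frac{\sqrt{1+\Lambda}}{\Lambda}\left(\sqrt{\frac mn}+\frac{k\log p}n\right).$$
The first quantity is the oracle rate, which is available when $B$ is known [8].

**The minimax rate.** Let $\Sigma=\mathrm{Cov}(X)$. Over the models with $\Lambda_K\ge\Lambda$ and $\|\Sigma^{1/2}F\|_F\le\rho$, we show that the minimax rate for $\Theta$ in Frobenius norm is
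$$\min\{\rho,\ \delta+\rho\,\xi_s(\Lambda)\}. \tag{1.3}$$
In the $\ell_1/\ell_2$ norm it is $\sqrt s$ times this. The precise conditions are in Corollary 5. The rate does not involve $R$, $\sigma_1$, $\Lambda_1$ or $K$. In the example above, with $s\lesssim m$ and $\|\Psi\|^2\lesssim m$, our estimator attains the oracle rate.

**Estimation.** Our procedure does not need a consistent estimate of $AB$. It first finds a pilot for $\Psi$ whose error, in the positive semidefinite order, is no larger than the effect of the hidden variables plus a small term. It then builds instruments that are correlated with $Z$ but nearly orthogonal to every sparse combination of features. These recover $P$ at the optimal rate.

**Heteroscedastic noise.** The upper bound persists for unknown unequal noise variances, if $\Lambda_K$ exceeds a constant and $\max_lP_{ll}\le1/4$. In contrast, Theorem 10 of [1] restricts $(\Lambda_1/\Lambda_K)\max_lP_{ll}$.

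### 1.2 Related literature

To our knowledge, (1.2) is the best available bound for the whole matrix $\Theta$ when $p>n$. Bing, Cheng, Feng and Ning [2] give entrywise inference for fixed $K$ and pervasive loadings, again after estimating $\mathbf XF$. Later work treats heterogeneous confounding [3] and generalized linear models [4, 5] with few features. McKennan and Nicolae [6] allow weak loadings when $p$ is fixed. The first term of $\xi_k$ is the usual rate for a spiked covariance matrix [7]. Zhou and Chen [17] removed the condition number from heteroscedastic PCA without covariates.

Several ingredients are borrowed.

- The final group lasso on projected responses is that of [1]. We tune it by Lepski's method [15].
- Our instruments are a matrix version of the projection directions of debiased regression [10], built from an estimated target as in [11].
- The pilot uses the semidefinite relaxation of the $2\to1$ norm [12], and a weighting step similar to those of robust estimation [13].
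- The mixture prior in the lower bound follows Cai and Guo [9].
- We also use barycentric spanners [14] and Rao's linear system for unequal variances [16].

### 1.3 Outline

Section 2 describes the estimator and Section 3 states its guarantees. Section 4 treats heteroscedastic noise, and Section 5 lists what remains open. All proofs are in the appendices.

### 1.4 Notation

For vectors, $|\cdot|$ and $|\cdot|_1$ are the $\ell_2$ and $\ell_1$ norms. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{2,1}$ is the sum of the $\ell_2$ norms of the rows, and $\preceq$ is the positive semidefinite order. A matrix is $s$-sparse if it has at most $s$ nonzero rows. Our loss is
$$\ell(T)=\|T\|_F+\|T\|_{2,1}/\sqrt s.$$
For $\beta\in\mathbb R^p$ we put $|\beta|_*^2=\beta^T\Sigma\beta+|\beta|_1^2/s$. Bold letters denote data matrices. We assume $p\ge3$.

## 2. Estimation under homoscedastic noise

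**Assumption 1.** We have $X=\Sigma^{1/2}X_0$ and $E=\Sigma_E^{1/2}E_0$. The vectors $X_0,W,E_0$ are independent and centered, with identity covariance and sub-Gaussian norm at most $\gamma$, where $\gamma\ge2$. Moreover $\max_j\Sigma_{jj}\le1$, $\Sigma\succeq\kappa I$ and $\Sigma_E\preceq I$.

**Assumption 2.** $\|\Sigma^{1/2}A\|\le h$.

The largest eigenvalue of $\Sigma$ is unrestricted. Independence of $X$ and $W$ is also assumed in the analysis of [1]. Assumption 2 says that the squared canonical correlations of $X$ and $Z$ are at most $h^2/(1+h^2)$. It follows from the conditions used in [1, Section 3.4] to verify the hypotheses of (1.2). Theorem 3 removes it for fixed $K$.

Fix an error probability $\alpha\in(0,1/8)$. Unless stated otherwise, the constants $c,C,C_1,\dots$ and the small tuning constant $\epsilon$ depend only on $(\alpha,\gamma,\kappa,h)$. We split the i.i.d. sample into four blocks $(\mathbf X_b,\mathbf Y_b)$ and call their common size $n$, which affects only constants.

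The procedure takes $s$ and $K$ as inputs. It has a *search version*, for which we set $k=s$, and a *convex version*, for which we set $k=Ks$. Put
$$\omega^2=\frac{K+k\log p}n,\qquad \eta=\sqrt{\frac mn}+\frac mn+\frac{k\log p}n,$$
so that $\omega^2\le\eta$. A pair $(D,\zeta)$ with $D$ symmetric is *valid* if $\zeta\ge\eta$ and $\|D-\Sigma_E\|\le\zeta$. The first two steps use a valid pair, and Section 2.4 supplies one. A step that is undefined or infeasible returns zero.

### 2.1 Step 1: a pilot for $\Psi$

Let
$$\widehat\Gamma(\Psi')=n^{-1}(\mathbf Y_1-\mathbf X_1\Psi')^T(\mathbf Y_1-\mathbf X_1\Psi')-D.$$

*Search version.* Take any $s$-sparse $\widehat\Psi$ such that $\widehat\Gamma(\widehat\Psi)\preceq\epsilon^{-1}\widehat\Gamma(\Psi')+\epsilon^{-2}\zeta I$ for every $s$-sparse $\Psi'$.

*Convex version.* Define
$$\|H\|_\diamond^2=\min\Big\{\sum_jd_j:\ HH^T\preceq\mathrm{diag}(d)\Big\}.$$
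Start from $\bar\Psi_0=0$ and $\Omega_0=\epsilon^{-1/2}\widehat\Gamma(0)+2\epsilon^{-3}\zeta I$. Given $(\bar\Psi_i,\Omega_i)$, write
$$J_i(\Psi')=\Omega_i^{-1/2}\widehat\Gamma(\Psi')\Omega_i^{-1/2},\qquad \pi_i(\Psi')=\frac1{3s}\big\|(\Psi'-\bar\Psi_i)\Omega_i^{-1/2}\big\|_\diamond^2,$$
and update as follows.

1. Let $\Psi'_i$ minimize $\mathrm{tr}\,(J_i(\Psi')-\epsilon I)_++\epsilon\,\pi_i(\Psi')$. Call its rows $\psi_1^T,\dots,\psi_p^T$.
2. Set $\Omega_{i+1}=\epsilon^{-1/2}\widehat\Gamma(\Psi_i')+\Omega_i/4+\epsilon^{-3}\zeta I$.
3. Find $w\in[0,1]^p$ with $\sum_jw_j\le s$ and $\sum_j(1-w_j)\psi_j\psi_j^T\preceq\Omega_{i+1}/8$. Obtain $\bar\Psi_{i+1}$ from $\Psi'_i$ by setting the rows with $w_j\le1/2$ to zero.

Stop at $i_*=\lceil\log_2(\|\Omega_0\|/\zeta)\rceil$, and return any $\widehat\Psi$ with $\pi_{i_*}(\widehat\Psi)\le1$ and $J_{i_*}(\widehat\Psi)\preceq I$.

### 2.2 Step 2: estimation of $P$

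Let $U\in\mathbb R^{m\times K}$ contain the $K$ leading eigenvectors of $\widehat\Gamma(\widehat\Psi)$, scaled so that $U^T\widehat\Gamma(\widehat\Psi)U=I_K$. Put
$$\mathbf R_b=\mathbf Y_b-\mathbf X_b\widehat\Psi,\qquad \widehat C=\mathbf X_3^T\mathbf R_3U/n,\qquad \widehat\Sigma=\mathbf X_4^T\mathbf X_4/n.$$
Let $\widehat A$ minimize $\|\mathbf X_4A'\|$ over $A'\in\mathbb R^{p\times K}$, subject to
$$|(\widehat\Sigma A'-\widehat C)^T\beta|\le C_1(1+\|U\|)\,\omega\,|\beta|_\#\quad\text{for all }\beta. \tag{2.1}$$
In the search version, $|\beta|_\#=|\beta|_1/\sqrt s+|\mathbf X_4\beta|/\sqrt n$. In the convex version, $|\beta|_\#=|\beta|_1/\sqrt s$, so that (2.1) bounds $p$ row norms. Define
$$\mathbf Q=\mathbf R_4U-\mathbf X_4\widehat A,\qquad \widehat M(D)=\mathbf Q^T\mathbf R_4/n-U^TD. \tag{2.2}$$
Our estimator $\widehat P=\widehat P(D)$ is the projection onto the row space of $\widehat M(D)$.

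The columns of $\mathbf Q$ are the instruments. It is essential that $\widehat A$ uses the design of block 4 but not its responses.

### 2.3 Step 3: estimation of $\Theta$

For $\lambda\in\{2^j\delta/\sqrt s:j\ge0\}$, let $\widetilde\Theta_\lambda$ minimize
$$n^{-1}\|\mathbf Y_1\widehat P^\perp-\mathbf X_1\Theta'\|_F^2+\lambda\|\Theta'\|_{2,1}.$$
Return $\widetilde\Theta=\widetilde\Theta_\lambda$ for the smallest $\lambda$ such that $\ell(\widetilde\Theta_\lambda-\widetilde\Theta_{\lambda'})\le2C_2\sqrt s\lambda'$ at every larger grid point $\lambda'$. The solutions vanish for large $\lambda$, so only finitely many are needed.

### 2.4 Estimation of the noise level

Suppose $\Sigma_E=\tau^2I$. For each $\theta\in\{0,1/n,\dots,1\}$, run Step 1 with $(D,\zeta)=(\theta I,\eta)$ to get $\widehat\Psi_\theta$. Let $v_\theta$ be a unit eigenvector for the smallest eigenvalue of $\widehat\Gamma(\widehat\Psi_\theta)$. Set
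$$\widehat\tau^2=\min_\theta\,n^{-1}|(\mathbf Y_2-\mathbf X_2\widehat\Psi_\theta)v_\theta|^2,\qquad (D,\zeta)=(\widehat\tau^2I,\ C_3\eta).$$

By Schur complements, the convex version consists of polynomially many semidefinite programs of polynomial size. As usual, we treat these as solved exactly.

## 3. Statistical guarantees

### 3.1 Upper bounds

Let $\rho_F=\min\{\|\Sigma^{1/2}F\|_F,\ \sqrt{s\wedge K}\,\|\Sigma^{1/2}F\|\}$.

**Theorem 1.** Let Assumptions 1 and 2 hold with $\Sigma_E=\tau^2I$. Suppose that $\omega\le c$ and $\xi_k(\Lambda_K)\le c$. Then, with probability at least $1-\alpha$,
$$\|\widehat P-P\|\le C\xi_k(\Lambda_K),\qquad \ell(\widetilde\Theta-\Theta)\le C\{\delta+\rho_F\,\xi_k(\Lambda_K)\}. \tag{3.1}$$
Here $k=s$ for the search version and $k=Ks$ for the convex version.

The theorem allows $m$ to be fixed or much larger than $n$, and it allows $\Lambda_K\to0$. Substituting the conditions of [1] and using $(s\wedge K)(m+s)\le2sm$ gives the following.

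**Corollary 2.** If also $\Lambda_K\gtrsim m$ and $\|\Sigma^{1/2}F\|^2\lesssim m+s$, then with probability at least $1-\alpha$,
$$\frac{\|\widetilde\Theta-\Theta\|_{2,1}}{\sqrt m}\lesssim\frac s{\sqrt n}\sqrt{1+\frac{\log p}m}+\sqrt{\frac{s(m+s)}m}\sqrt{\frac{s\wedge K}m}\ \frac{k\log p}n.$$

**Remark 1** (Comparison with (1.2)). The terms in $R$ and the term $K/\sqrt n$ have disappeared. Even for the convex version, the term $Ks/n$ is multiplied by $\sqrt{(s\wedge K)/m}\le1$, up to the logarithms that (1.2) suppresses. The oracle rate holds whenever $k\log p\lesssim\sqrt{nm}$. For bounded $K$ it also holds whenever $s\lesssim m$.

The next result places no condition on $A$. Its estimator uses exhaustive search and a lower bound on $\Lambda_K$.

**Theorem 3.** Let $c,C$ depend on $(\alpha,\gamma,\kappa,K)$ only. Suppose that $s\log p\le cn$ and $\xi_s(\Lambda)\le c$. There are estimators with the following property. In every model that satisfies Assumption 1 with $\Sigma_E=\tau^2I$ and $\Lambda_K\ge\Lambda$, the bounds (3.1) hold with probability at least $1-\alpha$, with $\xi_s(\Lambda)$ in place of $\xi_k(\Lambda_K)$.

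### 3.2 Lower bounds and the minimax rate

Let $\mathcal P(\Lambda,\rho)$ be the class of homoscedastic models that satisfy Assumption 1, $\Lambda_K\ge\Lambda$ and $\|\Sigma^{1/2}F\|_F\le\rho$. Let $\mathcal P_h(\Lambda,\rho)$ be the subclass that satisfies Assumption 2. Let $\mathcal G(\Lambda,\rho)$ be the Gaussian subclass with $\Sigma=I$, $\Sigma_E=I$ and $A=0$.

**Theorem 4.** Fix $\vartheta\in(0,1/2)$. Suppose that $2\le s\le p^{1/2-\vartheta}$, $K\le(1-\vartheta)m$ and $s\log p\le n$. There is $c=c(\vartheta)>0$ such that, for all $\Lambda,\rho>0$ and all estimators based on $n$ observations,
$$\sup_{\mathcal G(\Lambda,\rho)}\mathbb P\Big\{\|\widehat\Theta-\Theta\|_F\ge c\min\{\rho,\ \delta+\rho\,\xi_s(\Lambda)\}\Big\}\ge\frac18,$$
$$\sup_{\mathcal G(\Lambda,\infty)}\mathbb P\Big\{\|\widehat P-P\|\ge c\min\{1,\xi_s(\Lambda)\}\Big\}\ge\frac18.$$
The first bound also holds for $\|\widehat\Theta-\Theta\|_{2,1}/\sqrt s$.

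The zero estimator has loss at most $2\rho/\sqrt\kappa$, which covers the case $\xi_s(\Lambda)>c$. Since $\xi_s$ is decreasing, we obtain the minimax rate.

**Corollary 5.** Under the conditions of Theorem 4 and $K+s\log p\le cn$, the minimax rate for $\Theta$ over $\mathcal P_h(\Lambda,\rho)$ is (1.3), for all $\Lambda,\rho>0$. This holds in each of the norms $\|\cdot\|_F$ and $\|\cdot\|_{2,1}/\sqrt s$. For fixed $K$ it also holds over $\mathcal P(\Lambda,\rho)$.

## 4. Extension to heteroscedastic noise

Now let $\Sigma_E$ be an unknown diagonal matrix. Only the construction of a valid pair changes. Let $c_0$ be a small constant and $C_0$ a large one.

If $\eta\ge c_0$, take $(D,\zeta)=(0,1+\eta)$. Otherwise, run Steps 1 and 2 on a separate set of blocks with the valid pair $(0,1)$. Starting from $D_0=0$ and $z_0=1$, repeat the following $\lceil\log_2n\rceil$ times on those blocks.

1. Put $\chi_i=\eta+z_i/C_0$ and $v_l=\widehat P(D_i)^\perp e_l$ for $1\le l\le m$.
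2. Let $\widehat q_l$ be the mean squared residual of the lasso of $\mathbf Y_1v_l$ on $\mathbf X_1$ with penalty $C_4\sqrt{\chi_i/s}$.
3. Let $D_{i+1}$ be the diagonal solution of $v_l^TD_{i+1}v_l=\widehat q_l$, $1\le l\le m$. Set $z_{i+1}=C_5\chi_i$.

Use the last $(D_i,z_i)$ as $(D,\zeta)$ in Steps 1–3.

**Theorem 6.** Let Assumptions 1 and 2 hold with $\Sigma_E$ diagonal. Suppose that $\omega\le c$, $\xi_k(\Lambda_K)\le c$, $\Lambda_K\ge C_0$ and $\max_lP_{ll}\le1/4$. Then (3.1) holds with probability at least $1-\alpha$.

## 5. Discussion

For estimating $\Theta$, dense confounding need not be estimated, and under the conditions of Corollary 5 it does not change the minimax rate. Several questions remain open.

- The upper bounds hold beyond $s=\sqrt p$, but we do not prove that the term $s\log p/n$ is necessary there.
- We do not know whether polynomial time forces the factor $K$ in $k=Ks$.
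- Theorem 3 covers neither growing $K$ nor efficient computation.
- Unlike the analysis in [1], ours uses the randomness of the design, and the procedure takes $s$ as an input.

## References

1. X. Bing, Y. Ning and Y. Xu. Adaptive estimation in multivariate response regression with hidden variables. *Ann. Statist.* 50 (2022). arXiv:2003.13844.
2. X. Bing, W. Cheng, H. Feng and Y. Ning. Inference in high-dimensional multivariate response regression with hidden variables. arXiv:2201.08003.
3. K. Jiang and Y. Ning. Treatment effect estimation with unobserved and heterogeneous confounding variables. arXiv:2207.14439.
4. J.-H. Du, L. Wasserman and K. Roeder. Simultaneous inference for generalized linear models with unmeasured confounders. arXiv:2309.07261.
5. I. Lee and Y. Ning. G-HIVE: parameter estimation and approximate inference for multivariate response generalized linear models with hidden variables. arXiv:2509.00196.
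6. C. McKennan and D. Nicolae. Accounting for unobserved covariates with varying degrees of estimability in high-dimensional biological data. *Biometrika* 106 (2019).
7. T. T. Cai, Z. Ma and Y. Wu. Sparse PCA: optimal rates and adaptive estimation. *Ann. Statist.* 41 (2013).
8. K. Lounici, M. Pontil, S. van de Geer and A. Tsybakov. Oracle inequalities and optimal inference under group sparsity. *Ann. Statist.* 39 (2011).
9. T. T. Cai and Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45 (2017).
10. A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15 (2014).
11. Z. Guo, W. Wang, T. T. Cai and H. Li. Optimal estimation of genetic relatedness in high-dimensional linear models. *J. Amer. Statist. Assoc.* 114 (2019).
12. Yu. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.* 9 (1998).
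13. I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra and A. Stewart. Robust estimators in high dimensions without the computational intractability. *FOCS* (2016).
14. B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.* 74 (2008).
15. O. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).
16. C. R. Rao. Estimation of heteroscedastic variances in linear models. *J. Amer. Statist. Assoc.* 65 (1970).
17. Y. Zhou and Y. Chen. Deflated HeteroPCA: overcoming the curse of ill-conditioning in heteroskedastic PCA. arXiv:2303.06198.
18. C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. arXiv:1603.00897.
19. P. Massart. *Concentration Inequalities and Model Selection.* Springer (2007).

## Appendix A. Technical lemmas

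"With high probability" means outside an event whose probability is an arbitrarily small constant, at the price of larger constants $C$. Each proof uses a bounded number of such events. We write $\mathbb P_n$ for the average over one block, and we assume throughout that $\omega$ is small.

### A.1 Deviation bounds

A *form* is a variable $f=\langle x,(X_0,W,E_0)\rangle$. Its standard deviation is $|x|$. The *width* of a class of forms is $\mathbb E\sup|\langle\mathsf g,x\rangle|$, where $\mathsf g$ is standard Gaussian.

Among forms of variance at most one, we use two classes.

- Those in a union of $N$ subspaces of dimension $d$ have width at most $\sqrt d+C\sqrt{\log N}$.
- Those of the type $f+\beta^TX$, with $f$ in a fixed $d$-dimensional subspace and $|\beta|_1\le r$, have width at most $\sqrt d+Cr\sqrt{\log p}$. To see this, split $\mathsf g$ into its projections onto that subspace and its complement.

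**Lemma 1.** Let two classes of forms have variances at most one and widths at most $a,b$, where $a,b\ge1$. With high probability, uniformly over $f$ and $g$ in the respective classes,
$$|(\mathbb P_n-\mathbb E)fg|\le C\{(a+b)/\sqrt n+ab/n\}.$$

*Proof.* Theorem 1.4 of [18] states that, for a class of width $w$ and standard deviations at most $r$, with probability at least $1-e^{-u^2}$,
$$\sup|(\mathbb P_nf^2)^{1/2}-(\mathbb Ef^2)^{1/2}|\le C\gamma^2(w+ur)/\sqrt n.$$
If $a+b\le2\sqrt n$, apply this to the forms $f\pm g$ and polarize. Otherwise apply it to each class and use the Cauchy–Schwarz inequality. ∎

In particular, on each block, with high probability,
$$\big|\,|\mathbf X\beta|^2/n-\beta^T\Sigma\beta\,\big|\le C\omega|\beta|_*^2\quad\text{for all }\beta. \tag{A.1}$$
We also use the following fact. If an $n\times K$ matrix $\mathbf H$ is independent of $\mathbf E$, respectively of $\mathbf W$, then with high probability
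$$\|\mathbf H^T\mathbf E\|\le C\|\mathbf H\|\sqrt m,\qquad\text{respectively}\qquad\|\mathbf H^T\mathbf W\|\le C\|\mathbf H\|\sqrt K. \tag{A.2}$$
Indeed, given $\mathbf H$, each $x^T\mathbf H^T\mathbf Ev$ with unit $x,v$ has sub-Gaussian norm at most $C\|\mathbf H\|$, and a union bound over $1/4$-nets applies.

For a candidate $\Psi'$, write $\Delta=\Psi-\Psi'$ and
$$\Gamma(\Psi')=\mathrm{Cov}(Y-\Psi'^TX)-\Sigma_E=B^TB+(AB+\Delta)^T\Sigma(AB+\Delta).$$
Always $\Gamma(\Psi')\succeq B^TB$. Under Assumption 2, the triangle inequality gives
$$c(B^TB+\Delta^T\Sigma\Delta)\preceq\Gamma(\Psi')\preceq C(B^TB+\Delta^T\Sigma\Delta). \tag{A.3}$$

**Lemma 2.** Under Assumption 1, with high probability, the following holds for all valid $(D,\zeta)$, all $\Psi'$, all $v$ and all $t\in[\omega,1]$:
$$|v^T\{\widehat\Gamma(\Psi')-\Gamma(\Psi')\}v|\le Ct\{v^T\Gamma(\Psi')v+|\Delta v|_1^2/k\}+C\zeta|v|^2/t.$$
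If $\Psi'$ is $2k$-sparse, the term $|\Delta v|_1^2/k$ can be omitted, and hence
$$\tfrac12\Gamma(\Psi')-C\zeta I\preceq\widehat\Gamma(\Psi')\preceq\tfrac32\Gamma(\Psi')+C\zeta I. \tag{A.4}$$

*Proof.* We have $v^T(Y-\Psi'^TX)=g+v^TE$, where $g=(Bv)^TZ+(\Delta v)^TX$ has variance $v^T\Gamma(\Psi')v$. Let $r^2$ be the expression in braces on the right, without its second term in the sparse case. In both cases $g/r$ belongs to a fixed class of width $C\sqrt n\,\omega$. By Lemma 1, the left side is at most
$$C\{\omega r^2+(\omega+\sqrt{m/n})\,r|v|+\eta|v|^2\}+\zeta|v|^2.$$
Now use $\omega+\sqrt{m/n}\le2\sqrt\zeta$ and $2\sqrt\zeta\,r|v|\le tr^2+\zeta|v|^2/t$. ∎

### A.2 A bound for the group lasso

For a matrix $T$ with $p$ rows, put $\|T\|_*=\|\Sigma^{1/2}T\|_F+\|T\|_{2,1}/\sqrt s$. Minkowski's inequality gives $\sum_l|Te_l|_1^2\le\|T\|_{2,1}^2$. Summing (A.1) over columns therefore yields
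$$\big|\,\|\mathbf XT\|_F^2/n-\|\Sigma^{1/2}T\|_F^2\,\big|\le C\omega\|T\|_*^2. \tag{A.5}$$

**Lemma 3.** Suppose (A.1) holds. Let the response be $\mathbf X\Theta'+\mathbf N$, where $\Theta'$ is $s$-sparse and $|\langle\mathbf N,\mathbf XT\rangle|/n\le\lambda\sqrt s\,\|T\|_*/4$ for all $T$. Then the error $T$ of the group lasso with penalty $\lambda$ satisfies $\|T\|_*\le C\sqrt s\,\lambda$.

*Proof.* Let $a=\|\Sigma^{1/2}T\|_F$ and $b=\|T\|_{2,1}$. Comparing the objective with its value at $\Theta'$ gives
$$\|\mathbf XT\|_F^2/n\le\tfrac\lambda2(\sqrt s\,a+b)+\lambda(2\sqrt{s/\kappa}\,a-b).$$
Hence $b\le C\sqrt s\,a$ and $\|\mathbf XT\|_F^2/n\le C\lambda\sqrt s\,a$. By (A.5), $\|\mathbf XT\|_F^2/n\ge a^2/2$. ∎

### A.3 A bound for the instruments

In this subsection the data matrices belong to block 4. Let $0<\Lambda\le\Lambda_K$ and $\zeta\ge\eta$, and put
$$\sigma=\sqrt{1+1/\Lambda},\qquad \nu=\omega+\sqrt{\zeta/\Lambda}.$$
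Let $\widehat\Psi$ and $U$ be independent of block 4, and let $\widehat A$ depend on block 4 only through $\mathbf X$. Define
$$\Delta=\Psi-\widehat\Psi,\qquad A_U=(F-\widehat\Psi)U,\qquad \mathbf G=\mathbf WBU+\mathbf X(A_U-\widehat A).$$
Then $\mathbf Q=\mathbf G+\mathbf EU$ in (2.2).

**Lemma 4.** Suppose that $\nu$ is small enough and that

- (H1) $|\Delta v|_*\le C\sqrt\zeta$ for every unit $v\in\ker B$;
- (H2) $\|BU\|+\sqrt\Lambda\|U\|+\|\mathbf X(A_U-\widehat A)\|/\sqrt n\le C$;
- (H3) $|(A_U-\widehat A)^T\widehat\Sigma\beta|\le C\sigma\omega|\beta|_*$ for all $\beta$.

With high probability, the following holds for every $D'$ with $\|D'-\Sigma_E\|\le\zeta$. First, in operator norm,
$$\widehat M(D')U=\mathbf G^T\mathbf G/n+\mathbf Q^T\mathbf X\widehat A/n+O(\nu). \tag{A.6}$$
Second, if the smallest singular value of $\widehat M(D')U$ is at least $c$, then
$$\sqrt\Lambda\,\|\widehat P(D')-P\|\le\|B\widehat P(D')^\perp\|\le C\left\{\sigma\Big(\sqrt{\frac mn}+\omega\sqrt\zeta\Big)+\frac{\|D'-\Sigma_E\|}{\sqrt\Lambda}\right\}. \tag{A.7}$$

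*Proof.* The matrix $\mathbf G$ is independent of $\mathbf E$, and $\|\mathbf G\|\le C\sqrt n$. By (A.2) and Lemma 1,
$$\|\mathbf G^T\mathbf E\|/n\le C\sqrt{m/n},\qquad \|U^T(\mathbf E^T\mathbf E/n-\Sigma_E)\|\le C\|U\|\sqrt{m/n},$$
$$|(\mathbf WBU+\mathbf EU)^T\mathbf X\beta|/n\le C\sigma\omega|\beta|_*\quad\text{for all }\beta.$$
Write $\widehat M=\widehat M(D')$. Since $\mathbf RU=\mathbf Q+\mathbf X\widehat A$, the first two bounds give (A.6), with a remainder of order $\sqrt{m/(n\Lambda)}+\zeta/\Lambda$.

For a unit $v\in\ker B$ we have $\mathbf Rv=\mathbf X\Delta v+\mathbf Ev$, so
$$\widehat Mv=\mathbf Q^T\mathbf X\Delta v/n+\mathbf G^T\mathbf Ev/n+U^T(\mathbf E^T\mathbf E/n-D')v.$$
By (H1), (H3) and the three bounds above, $e:=\|\widehat MP^\perp\|$ is at most the right side of (A.7). In particular $e\|U\|\le C\nu\le c/2$.

If $BUx=0$, then $c|x|\le|\widehat MUx|\le e\|U\||x|$, so $x=0$. Thus $BU$ is invertible. Any unit $v\in\ker\widehat M$ can therefore be written as $v_0+Ux$ with $v_0\in\ker B$, and
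$$c|x|\le|\widehat MUx|=|\widehat Mv_0|\le e(1+\|U\||x|).$$
Hence $|Bv|=|BUx|\le Ce$. Finally, both projections have rank $K$, so
$$\|\widehat P-P\|=\|P\widehat P^\perp\|\le\|B\widehat P^\perp\|/\sqrt\Lambda.\qquad∎$$

## Appendix B. Main proofs

### B.1 Error of the pilot

**Proposition 7.** Under Assumptions 1 and 2, on the event of Lemma 2, either version of Step 1 with any valid pair gives
$$|(\Psi-\widehat\Psi)v|_*^2\le C(|Bv|^2+\zeta|v|^2)\quad\text{for all }v. \tag{B.1}$$

*Proof.* Until the last line, the constants $C$ do not depend on $\epsilon$.

*Search version.* By (A.3) and (A.4), $\widehat\Gamma(\Psi)\preceq C(B^TB+\zeta I)$, while $\widehat\Gamma(\Psi')\succeq B^TB/2-C\zeta I$ for every $s$-sparse $\Psi'$. So $\Psi$ is feasible for small $\epsilon$. Taking $\Psi'=\Psi$ in the constraint and using (A.4) gives $\Gamma(\widehat\Psi)\preceq C\epsilon^{-2}(B^TB+\zeta I)$. Since $\Psi-\widehat\Psi$ is $2s$-sparse and $\Sigma\succeq\kappa I$, (A.3) gives (B.1).

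*Convex version.* The function $\|\cdot\|_\diamond^2$ is convex, and it has three further properties.

- $|Hv|_1\le\|H\|_\diamond|v|$, because $z^THH^Tz\le\sum_jd_j$ for every sign vector $z$.
- $\|H\|_\diamond^2\le r\|H\|^2$ if $H$ is $r$-sparse.
- $\|H(I-xx^T)+H'xx^T\|_\diamond^2\le\|H\|_\diamond^2+\|H'\|_\diamond^2$ for unit $x$. Indeed, the matrix on the left times its transpose is at most $HH^T+H'H'^T$.

We show by induction that $\bar\Psi_i$ is $2s$-sparse and that
$$(\Psi-\bar\Psi_i)^T(\Psi-\bar\Psi_i)\preceq\Omega_i,\qquad \tfrac12\epsilon^{-1/2}B^TB+\epsilon^{-3}\zeta I\preceq\Omega_i. \tag{B.2}$$
For $i=0$ this follows from (A.3) and (A.4) at $\Psi'=0$. Assume it at step $i$, and let $\widetilde B=B\Omega_i^{-1/2}$. Then
$$\|\widetilde B\|^2\le2\sqrt\epsilon,\qquad \pi_i(\Psi)\le1,\qquad J_i(\Psi)\preceq C\widetilde B^T\widetilde B+\epsilon I. \tag{B.3}$$

*A lower bound on $\widehat\Gamma(\Psi_i')$.* By (B.3), the objective at $\Psi$ is at most $CK$, so $\pi_i(\Psi_i')\le CK/\epsilon$. With $\Delta=\Psi-\Psi'_i$, this gives $|\Delta v|_1^2\le C\epsilon^{-1}k\,v^T\Omega_iv$. We may assume $\omega\le\epsilon^2$. Lemma 2 with $t=\epsilon^2$ then gives
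$$\widehat\Gamma(\Psi_i')\succeq\tfrac12\Gamma(\Psi_i')-C\epsilon\Omega_i. \tag{B.4}$$

*An upper bound on $\widehat\Gamma(\Psi_i')$.* The objective is the maximum, over $0\preceq\Pi\preceq I$, of
$$\mathrm{tr}\{\Pi(J_i(\Psi')-\epsilon I)\}+\epsilon\pi_i(\Psi').$$
This function is convex and coercive in $\Psi'$ and affine in $\Pi$. By the minimax theorem it has a saddle point $(\Psi_i',\Pi)$. Let $J=J_i(\Psi_i')$, and let $\mathcal H$ be the span of the eigenvectors of $J$ with eigenvalue above $\epsilon$. As $\Pi$ is a maximizer, it acts as the identity on $\mathcal H$.

Fix a unit $x\in\mathcal H$, and define $\Psi''$ by
$$\Psi''\Omega_i^{-1/2}=\Psi_i'\Omega_i^{-1/2}(I-xx^T)+\Psi\Omega_i^{-1/2}xx^T.$$
The quadratic form of $J_i(\Psi'')$ agrees with that of $J$ on $x^\perp$, and with that of $J_i(\Psi)$ at $x$. Also $\pi_i(\Psi'')\le\pi_i(\Psi_i')+1$. Since $\Psi'_i$ is a minimizer for this $\Pi$,
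$$x^TJx\le x^TJ_i(\Psi)x+\epsilon\le C|\widetilde Bx|^2+2\epsilon.$$
For $y\perp\mathcal H$ we have $y^TJy\le\epsilon|y|^2$, so (B.4) gives $|\widetilde By|^2\le C\epsilon|y|^2$. For a general $z=x+y$ with $x\in\mathcal H$ and $y\perp\mathcal H$, it follows that
$$z^TJz=x^TJx+y^TJy\le C|\widetilde Bx|^2+2\epsilon|z|^2\le C|\widetilde Bz|^2+C\epsilon|z|^2.$$
That is, $\widehat\Gamma(\Psi_i')\preceq CB^TB+C\epsilon\Omega_i$.

*Closing the induction.* For small $\epsilon$, the two bounds give
$$\tfrac12\epsilon^{-1/2}\Gamma(\Psi_i')+\epsilon^{-3}\zeta I\preceq\Omega_{i+1}\preceq\tfrac12\Omega_i+C\epsilon^{-3}(B^TB+\zeta I). \tag{B.5}$$
By (A.3), $\Delta^T\Delta\preceq\Omega_{i+1}/8$. So the indicator of the row support of $\Psi$ is a feasible $w$. Any feasible $w$ keeps at most $2s$ rows, and the discarded rows satisfy $\sum\psi_j\psi_j^T\preceq\Omega_{i+1}/4$. Since $8^{-1/2}+1/2<1$, (B.2) holds at $i+1$.

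*The output.* Iterating (B.5) gives $\Omega_{i_*}\preceq C\epsilon^{-3}(B^TB+\zeta I)$. By (B.3), $\Psi$ is feasible for the last program. Every feasible $\widehat\Psi$ satisfies $|(\Psi-\widehat\Psi)v|_1^2\le12s\,v^T\Omega_{i_*}v$. So (B.4) also holds for $\widehat\Psi$, which gives $\Gamma(\widehat\Psi)\preceq C\Omega_{i_*}$. Now fix $\epsilon$ and apply (A.3). ∎

Write $\Gamma=\Gamma(\widehat\Psi)$ and $\widehat\Gamma=\widehat\Gamma(\widehat\Psi)$. Combining (B.1) with (A.3) and Lemma 2 gives, for $t\in[\omega,1]$,
$$B^TB\preceq\Gamma\preceq C(B^TB+\zeta I),\qquad |v^T(\widehat\Gamma-\Gamma)v|\le Ct\,v^T\Gamma v+C\zeta|v|^2/t. \tag{B.6}$$

### B.2 Proof of Theorem 1

Put $\Lambda=\Lambda_K$, $\xi=\xi_k(\Lambda)$ and $\bar\eta=\eta-m/n$. Then $\xi=\sigma\bar\eta/\sqrt\Lambda$ and $\eta/\Lambda\le\xi+\xi^2$. So $\nu$ is small whenever $\zeta\le C\eta$.

*The noise level.* Condition on block 1, and let $r_\theta^2=v_\theta^T\Gamma(\widehat\Psi_\theta)v_\theta$. Apply Lemma 1 on block 2 to the $n+1$ forms $v_\theta^T(Y-\widehat\Psi_\theta^TX-E)$, normalized, and to the forms $v^TE$. For all $\theta$, the statistic in Section 2.4 differs from $\tau^2+r_\theta^2$ by at most
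$$C\Big\{r_\theta^2\sqrt{\tfrac{\log n}n}+r_\theta\sqrt{\tfrac{m+\log n}n}+\eta\Big\}\le r_\theta^2+C\eta.$$
Thus $\widehat\tau^2\ge\tau^2-C\eta$. At the grid point nearest to $\tau^2$, the pair $(\theta I,\eta)$ is valid. There, (B.6) and $K<m$ show that the smallest eigenvalue of $\widehat\Gamma$ is at most $C\eta$, and then that $r_\theta^2\le C\eta$. So $|\widehat\tau^2-\tau^2|\le C_3\eta$, and the pair used is valid.

*The projection.* This part applies to any valid pair that is independent of blocks 3 and 4 and makes $\nu$ small.

By (B.6), the $K$th eigenvalue of $\widehat\Gamma$ is at least $\Lambda/4$, so $\|U\|\le2/\sqrt\Lambda$. Taking $t=\nu$ in (B.6) gives
$$(BU)^TBU+A_U^T\Sigma A_U=U^T\Gamma U=I+O(\nu).$$
The upper bound on $\Gamma$ in (B.6) then gives $(BU)^TBU\succeq c_1I$ for a constant $c_1>0$. By Lemma 1,
$$\|\mathbf X_4A_U\|^2/n\le1-c_1+C\nu. \tag{B.7}$$

Given blocks 1 and 2, both $\widehat C$ and $\widehat\Sigma A_U$ have mean $\Sigma A_U$. Lemma 1 bounds $|(\widehat\Sigma A_U-\widehat C)^T\beta|$ by $C(1+\|U\|)$ times each of
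$$\sqrt{(K+s\log p)/n}\,|\beta|_*\qquad\text{and}\qquad\sqrt{(K+\log p)/n}\,|\beta|_1.$$
Together with (A.1), the first bound shows that $A_U$ satisfies (2.1) in the search version. The second does so in the convex version, because $s(K+\log p)\le2Ks\log p$. Hence $\|\mathbf X_4\widehat A\|\le\|\mathbf X_4A_U\|$, and (H2) and (H3) follow. Condition (H1) is a case of (B.1).

It remains to bound the smallest singular value. On block 4, let $\mathbf S=\mathbf WBU+\mathbf XA_U=\mathbf G+\mathbf X\widehat A$. The matrix $\mathbf X\widehat A$ is independent of $(\mathbf W,\mathbf E)$. So (A.6) and (A.2) give
$$\widehat M(D')U=\mathbf G^T\mathbf S/n+O(\nu)=\mathbf S^T\mathbf S/n-\widehat A^T\widehat\Sigma A_U+O(\nu).$$
Here $\mathbf S^T\mathbf S/n=I+O(\nu)$, and $\|\widehat A^T\widehat\Sigma A_U\|\le1-c_1+C\nu$ by (B.7). The smallest singular value is therefore at least $c_1/2$. Thus (A.7) holds for all $D'$ within $\zeta$ of $\Sigma_E$.

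Now take $D'=D$ and $\zeta\le C\eta$. If $m\le n$, then $\omega^2\le\zeta\le C\bar\eta$. If $m>n$, then $\omega\sqrt\zeta$ and $\zeta/\sqrt\Lambda$ are at most $\sqrt\zeta\le C\bar\eta$. In both cases (A.7) gives
$$\|B\widehat P^\perp\|\le C\sigma\bar\eta,\qquad\|\widehat P-P\|\le C\xi. \tag{B.8}$$

*The coefficient matrix.* This part uses only Assumption 1 and (B.8). On block 1,
$$\mathbf Y\widehat P^\perp=\mathbf X\Theta+\mathbf N_1+\mathbf N_2,\qquad \mathbf N_1=\mathbf XF(P-\widehat P),\qquad \mathbf N_2=(\mathbf WB+\mathbf E)\widehat P^\perp.$$
Since $\sigma\bar\eta\le\bar\eta+\xi\le C(1+\sqrt{m/n})$, Lemma 1 bounds every row norm of $\mathbf X^T\mathbf N_2/n$ by
$$C\sqrt{(K+\log p)/n}\,\|B\widehat P^\perp\|+C\sqrt{(m+\log p)/n}\le C\delta/\sqrt s.$$
The rank of $F$ is at most $s+K\le n$, so $|\mathbf XFv|\le C\sqrt n\,|\Sigma^{1/2}Fv|$ for all $v$. By (A.5), $\|\mathbf XT\|_F\le C\sqrt n\|T\|_*$, and every column of $\mathbf X$ has norm at most $C\sqrt n$. Since $\mathbf N_1$ has rank at most $2K$,
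$$|\langle\mathbf N_1,\mathbf XT\rangle|/n\le Cn^{-1/2}\min\{\|\mathbf N_1\|_F,\sqrt s\|\mathbf N_1\|\}\,\|T\|_*\le C\rho_F\xi\,\|T\|_*.$$
Lemma 3 now gives $\ell(\widetilde\Theta_\lambda-\Theta)\le C_2\sqrt s\lambda$ for all $\lambda\ge\lambda_*$, where $\lambda_*\asymp(\delta+\rho_F\xi)/\sqrt s$ is a grid point. So $\lambda_*$ passes the test in Step 3, and the selected $\lambda$ is no larger. Therefore $\ell(\widetilde\Theta-\Theta)\le3C_2\sqrt s\lambda_*$. ∎

### B.3 Proof of Theorem 3

Take $k=Ks$. Constants may now depend on $K$, and (A.3) is not available.

We use the following fact twice. A compact set in a finite-dimensional space contains a basis of its span in which every point of the set has coordinates in $[-1,1]$. To find one, maximize the absolute determinant and apply Cramer's rule. We call such a basis a *spanner*.

*The pilot.* Let $\theta$ be the smallest eigenvalue of $n^{-1}(\mathbf Y_1-\mathbf X_1\Psi')^T(\mathbf Y_1-\mathbf X_1\Psi')$, minimized over $s$-sparse $\Psi'$. Since $\Gamma(\Psi)$ vanishes on $\ker B$, (A.4) with the pair $(\Sigma_E,\eta)$ gives $|\theta-\tau^2|\le C\eta$. From now on we use the valid pair $(\theta I,C\eta)$.

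Let $\Psi_0$ minimize the $(K+1)$th largest eigenvalue of $\widehat\Gamma$ over $s$-sparse matrices. Let $\mathcal V$ be the span of the $K$ leading eigenvectors of $\widehat\Gamma(\Psi_0)$. Comparison with $\Psi$ in (A.4) gives
$$|Bv|^2\le v^T\Gamma(\Psi_0)v\le C\eta|v|^2\quad\text{for }v\perp\mathcal V.$$
So the projection onto $\mathcal V$ is within $C\sqrt{\eta/\Lambda}\le1/2$ of $P$, and
$$|Bu|\ge\sqrt\Lambda\,|u|/2\quad\text{for }u\in\mathcal V. \tag{B.9}$$

Consider the set of $v$ with $|v|\le1$ and $v^T\widehat\Gamma(\Psi')v\le C\eta$ for some $s$-sparse $\Psi'$. It is compact, because only the least squares fit on each support matters. For large $C$ it contains the unit ball of $\ker B$. Choose points $v_1,\dots,v_d$ in it, with $d\le K$, whose projections onto $\mathcal V$ form a spanner of the projected set. Let $\Psi_1,\dots,\Psi_d$ be corresponding sparse matrices. Define $\widehat\Psi$ as the least squares fit on the union of the supports of $\Psi_0,\dots,\Psi_d$. It is $2k$-sparse.

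A unit $v\in\ker B$ equals $v_0+\sum_ic_iv_i$, with $|c_i|\le1$, $v_0\perp\mathcal V$ and $|v_0|\le K+1$. Put
$$\Psi'=\Big(\Psi_0v_0+\sum_ic_i\Psi_iv_i\Big)v^T.$$
The triangle inequality for standard deviations gives $v^T\Gamma(\Psi')v\le C\eta$. Least squares gives $\widehat\Gamma(\widehat\Psi)\preceq\widehat\Gamma(\Psi')$. By (A.4),
$$|\Sigma^{1/2}(\Psi-\widehat\Psi)v|^2=v^T\Gamma(\widehat\Psi)v\le C\eta.$$
Since $\Psi-\widehat\Psi$ is $3k$-sparse, (H1) holds.

*The choice of $U$.* Let $\lambda=L\sigma\sqrt{\log p/n}$, where $L$ is large. The constants below do not depend on $L$. For $u\in\mathcal V$ and $a\in\mathbb R^p$, define
$$g(u,a)=u^T(Y-\widehat\Psi^TX-E)-a^TX,\qquad \Phi(u,a)=\mathbb Eg(u,a)^2+\lambda^2|a|_1^2,$$
$$\widehat\Phi(u,a)=|\mathbf R_2u-\mathbf X_2a|^2/n-\theta|u|^2+\lambda^2|a|_1^2.$$
The forms $g(u,a)$ with $\Phi\le1$ have width at most $\sqrt K+C\sqrt n/(L\sigma)$. By (B.9) they have $|u|\le2/\sqrt\Lambda\le2\sigma$. Lemma 1 and homogeneity give, for all $(u,a)$,
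$$|\widehat\Phi-\Phi|\le C(\nu+1/L)\Phi\le\Phi/2,\qquad |(\mathbb P_n-\mathbb E)g^2|\le C(\nu+1/L)\Phi, \tag{B.10}$$
where the second bound is on block 4.

The set $\{u\in\mathcal V:\widehat\Phi(u,a)\le1\text{ for some }a\}$ is compact and spans $\mathcal V$. Let the columns of $U$ be a spanner of it, and let the columns of $A_0$ be corresponding vectors $a$. By (B.9) and (B.10),
$$\|BU\|+\sqrt\Lambda\|U\|+\|\Sigma^{1/2}(A_U-A_0)\|+\lambda\|A_0\|_{2,1}\le C.$$
By homogeneity, $\widehat\Phi(Ux,a)\ge\max_ix_i^2$. Hence
$$\Phi(Ux,a)\ge c|x|^2\quad\text{for all }x,a. \tag{B.11}$$

*The choice of $\widehat A$.* Put $\widehat C=\mathbf X_3^T(\mathbf R_3U-\mathbf X_3A_0)/n+\widehat\Sigma A_0$. By Lemma 1, the rows of the two matrices
$$\widehat C-\widehat\Sigma A_U\qquad\text{and}\qquad\mathbf X_4^T(\mathbf W_4BU+\mathbf E_4U)/n$$
have norm at most $C\lambda/L\le\lambda/2$. Let $\widehat A$ minimize
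$$\tfrac12\mathrm{tr}(A'^T\widehat\Sigma A')-\langle\widehat C,A'\rangle+\lambda\|A'\|_{2,1}.$$
Up to an additive constant, this objective equals
$$\|\mathbf X_4(A'-A_U)\|_F^2/(2n)-\langle\widehat C-\widehat\Sigma A_U,A'\rangle+\lambda\|A'\|_{2,1}.$$
Comparison with $A_0$ gives
$$\|\mathbf X_4(\widehat A-A_U)\|_F^2/n+\lambda\|\widehat A\|_{2,1}\le C,$$
so (H2) holds. Let $\widehat a_j$ be the $j$th row of $\widehat A$. By optimality, the $j$th row of $\widehat C-\widehat\Sigma\widehat A$ has norm at most $\lambda$, and it equals $\lambda\widehat a_j/|\widehat a_j|$ when $\widehat a_j\ne0$. This gives (H3) with constant $2L$.

Define $\mathbf Q$ and $\widehat M$ by (2.2). The rows of $\mathbf X_4^T\mathbf Q/n$ are within $C\lambda/L$ of those of $\widehat C-\widehat\Sigma\widehat A$. For unit $x$, the Cauchy–Schwarz inequality and $\lambda\|\widehat A\|_{2,1}\le C$ therefore give
$$\frac{x^T\mathbf Q^T\mathbf X_4\widehat Ax}n\ge\lambda\sum_{j:\,\widehat a_j\ne0}\frac{(\widehat a_j^Tx)^2}{|\widehat a_j|}-\frac CL\ge c\lambda^2|\widehat Ax|_1^2-\frac CL.$$
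Also $|\mathbf Gx|^2/n=\mathbb P_n\,g(Ux,\widehat Ax)^2$. Combining these facts with (A.6) and (B.10),
$$x^T\widehat MUx\ge\{c-C(\nu+1/L)\}\,\Phi(Ux,\widehat Ax)-C(\nu+1/L).$$
Choose $L$ large and then $\nu$ small. By (B.11), the right side is at least a positive constant. Lemma 4 now gives (B.8), and the last part of Appendix B.2 applies unchanged. Finally, $\xi_{Ks}\le K\xi_s$. ∎

### B.4 Proof of Theorem 4

We use two standard facts.

- *Gilbert–Varshamov bound.* For $q\ge2$ and $d\ge1$, the set $\{1,\dots,q\}^d$ contains $N\ge2$ words at pairwise Hamming distance at least $d/8$, with $\log N\ge cd\log q$.
- *Birgé's form of Fano's lemma* [19, Corollary 2.18]. If $N\ge2$ laws have pairwise Kullback–Leibler divergences at most $\frac12\log N$, then every test errs with probability at least $1/8$ under one of them.

Write $\xi_s(\Lambda)=\xi'+\xi''$ for its two terms, in order. It suffices to prove the three lower bounds $\rho\wedge\delta$, $\rho(1\wedge\xi')$ and $\rho(1\wedge\xi'')$. All separations for $\Theta$ below hold in both $\|\cdot\|_F$ and $\|\cdot\|_{2,1}/\sqrt s$. Let $d=m-K\ge\vartheta m$.

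*(i) The oracle term.* Take $B=\sqrt\Lambda\,[0,I_K]$ and support $\Psi$ on the first $d$ columns, so that $\Theta=\Psi$.

If $m\ge\log p$, fill a fixed $s\times d$ block with signs from a binary code. Otherwise, use one column, split into $s$ groups of $\lfloor p/s\rfloor$ rows, and let a codeword select one nonzero entry in each group. In either case give the nonzero entries a common magnitude, with $\|\Psi\|_F=c(\rho\wedge\delta)$.

These matrices are separated by a constant multiple of $\rho\wedge\delta$. For the $\ell_1/\ell_2$ norm in the first case, use $\sum_j\sqrt{d_j}\ge\sum_jd_j/\sqrt d$, where $d_j$ is the number of differing entries in row $j$. The divergences are $n\|\Psi-\Psi'\|_F^2/2\le2c^2n\delta^2$, while $\log N\gtrsim n\delta^2$. Fano's lemma applies for small $c$.

In the next two constructions, the rows of $B$ are $\sqrt\Lambda\,e_l^T$ for the last $K-1$ coordinates $l$, together with $\sqrt\Lambda\,b^T$. Here $b$ is a unit vector supported on the first $d+1$ coordinates.

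*(ii) The first subspace term.* Let $t=c(1\wedge\xi')$ and $b_z=\sqrt{1-t^2}\,e_1+tz$. Here $z$ ranges over a binary code with entries $\pm d^{-1/2}$ on the coordinates $2,\dots,d+1$. Fix $\Psi=fe_1^T$, where $f$ has $s$ entries equal to $\rho/\sqrt s$ and is zero elsewhere. Then
$$\Theta_z-\Theta_{z'}=-t\sqrt{1-t^2}\,f(z-z')^T.$$
So the targets are separated by a constant multiple of $\rho t$, and the projections by a constant multiple of $t$. The divergences are
$$\frac{n\Lambda^2}{2(1+\Lambda)}\{1-(b_z^Tb_{z'})^2\}\le\frac{2nt^2\Lambda^2}{1+\Lambda}\le2c^2m.$$
Fano's lemma applies again.

*(iii) The second subspace term.* Let $r=\lfloor s/2\rfloor$ and $t=c\min\{s\log p/n,\ \Lambda/\sqrt{1+\Lambda}\}$. Choose $\phi\in[0,\pi/4]$ with
$$\sin\phi\cos\phi=t\sqrt{1+\Lambda}/\Lambda=c(1\wedge\xi'').$$
On the first two response coordinates, set
$$b_\pm=(\cos\phi,\pm\sin\phi),\qquad w_\pm=(\sqrt{1+\Lambda},\mp1),\qquad\Psi=fe_1^T+aw_\pm^T.$$
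The vector $f$ equals $\rho/(2\sqrt r)$ on the first $r$ rows and is zero elsewhere. The random vector $a$ equals $\sqrt{t/r}$ on a uniformly chosen $r$-subset of the other rows and is zero elsewhere.

Subtract $f^TX$ from the first response. The first two responses then have covariance
$$V=I+\Lambda b_\pm b_\pm^T+tw_\pm w_\pm^T.$$
By the choice of $\phi$, this matrix is diagonal and is the same for both signs. Moreover $w_\pm^TV^{-1}w_\pm\le3$. The cross-covariance of $X$ with these responses is $aw_\pm^T$. The remaining responses are independent of them and of $X$, and have a fixed law.

Let $\mathbb Q$ be the Gaussian law with the same marginals and no cross-covariance. After whitening, the law given $a$ is $N(0,I+H_a)$, with $\|H_a\|\le\sqrt{3t}<1$. For one observation and a fixed sign, Gaussian integration gives
$$\int\frac{d\mathbb P_a\,d\mathbb P_{a'}}{d\mathbb Q}=\det(I-H_aH_{a'})^{-1/2}=\big(1-a^Ta'\,w_\pm^TV^{-1}w_\pm\big)^{-1}\le e^{6a^Ta'}.$$
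For independent $a,a'$, the overlap of the supports is hypergeometric. Its moment generating function is at most the corresponding binomial one. So the $\chi^2$ divergence of either mixture from $\mathbb Q^{\otimes n}$ satisfies
$$\log(1+\chi^2)\le\frac{r^2}{p-r}(e^{6nt/r}-1)\le p^{-2\vartheta}(p^{18c}-1)\le\frac{9c}\vartheta,$$
provided $9c\le\vartheta$. For small $c$, the two mixtures are within total variation $1/2$ of each other. Every test between them then errs with probability at least $1/4$.

The two projections are at distance $\sin2\phi$. The first $r$ rows of $\Theta$ do not depend on $a$, and under the two signs they differ by $2\sin\phi\cos\phi\,fe_2^T$. This proves the bound for $P$. It also proves the bound for $\Theta$ when
$$\|\Psi\|_F^2=\rho^2/4+t(2+\Lambda)\le\rho^2.$$

If that inequality fails, then $\rho^2\le Ct(1+\Lambda)$. For $\Lambda\le1$ this gives $\rho\le C\sqrt t\le C\delta$. For $\Lambda>1$ it gives $\rho\,t\sqrt{1+\Lambda}/\Lambda\le Ct^{3/2}\le C\delta$. In both cases $\rho(1\wedge\xi'')\le C(\rho\wedge\delta)$, and (i) supplies the bound. ∎

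### B.5 Proof of Theorem 6

By Appendix B.2, it suffices to show that the pair produced is valid and has $\zeta\le C\eta$. This is immediate if $\eta\ge c_0$, so suppose $\eta<c_0$.

In the preliminary run, $\nu\le\omega+C_0^{-1/2}$ is small. Thus (A.7) holds simultaneously for all $D'$ within distance one of $\Sigma_E$. Assume inductively that $\|D_i-\Sigma_E\|\le z_i\le1$. Then
$$\|B\widehat P(D_i)^\perp\|^2\le C\chi_i,\qquad\|\widehat P(D_i)-P\|\le1/12.$$

We have $\mathbf Yv_l=\mathbf X\Psi v_l+\mathbf ZBv_l+\mathbf Ev_l$. Lemma 1 and Assumption 2 give $|\mathbf ZBv_l|\le C\sqrt{n\chi_i}$. They also give
$$|\langle\mathbf Ev,\mathbf X\beta\rangle|/n\le C\sqrt\eta\,|v||\beta|_*\quad\text{for all }v,\beta.$$
By Lemma 3, the error $\beta_l$ of the $l$th lasso satisfies $|\beta_l|_*^2\le C\chi_i$. Apply Lemma 2 with $t=1$, the pair $(\Sigma_E,\eta)$, and any $\Psi'$ that maps $v_l$ to the lasso solution. With (A.3), this gives
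$$|\widehat q_l-v_l^T\Sigma_Ev_l|\le C\chi_i\quad\text{for all }l.$$

The linear system for $D_{i+1}$ has the matrix $\big((\widehat P^\perp_{ll'})^2\big)_{l,l'}$. Put $x_l=\widehat P^\perp_{ll}\ge2/3$. Row $l$ of this matrix sums to $x_l$, so its diagonal entry exceeds the sum of its other entries by $2x_l^2-x_l\ge2/9$. The inverse therefore has $\ell_\infty$ operator norm at most $9/2$. Hence
$$\|D_{i+1}-\Sigma_E\|\le C_5\chi_i=z_{i+1},$$
for a constant $C_5\ge1$ that does not depend on $c_0$ or $C_0$.

Take $C_0\ge2C_5$ and $c_0\le1/(2C_5)$. Then $z_{i+1}\le C_5\eta+z_i/2\le1$, which closes the induction. The final value satisfies $\eta\le z_i\le2C_5\eta+1/n\le C\eta$. ∎
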